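\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage{hyperref}
\usepackage[paper=a4paper, top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}

\def \RR {\mathbb R}
\def \CC {\mathbb C}
\def \HH {\mathbb H}
\def \FF {\mathbb F}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\newcommand{\FP}{\FF\mathrm{P}^m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Positive sectional curvature does not imply\\ a contracting transport map from the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
We prove that there are closed Riemannian manifolds with sectional curvature at least $1$ which are not the image of the unit sphere of the same dimension under any $1$-Lipschitz map preserving normalized volume. The examples are the complex and quaternionic projective spaces of large dimension. More precisely, no sphere of smaller dimension than the source of the Hopf fibration admits such a map onto these spaces.

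The known counterexamples to E.~Milman's contraction conjectures are detected by the spectrum of the Laplacian. Ours are not: every eigenvalue inequality that a contraction would imply is true. The obstruction comes from a rigidity property of almost isometric maps on Gaussian space.
\end{abstract}

\section{Introduction and main results}

Caffarelli's theorem \cite{caffarelli} says that a probability measure on Euclidean space which is more log-concave than the standard Gaussian is the image of that Gaussian under a $1$-Lipschitz map. Much of comparison geometry would follow from a similar statement for the sphere. Let $\sigma_N$ be the uniform probability measure on the unit sphere $S^N$, and let $(M,g)$ be a closed $n$-dimensional manifold with normalized volume $\mu$. A \emph{transport map} from $S^N$ to $M$ is a map $T$ with $T_\#\sigma_N=\mu$. We call it a \emph{contraction} if it is $1$-Lipschitz. A single contraction $S^n\to M$ gives the diameter bound of Bonnet and Myers, the lower bound of Bishop and Gromov on the measure of balls, and the L\'evy--Gromov isoperimetric inequality. By \cite[Theorem 1.7]{milman}, it also gives
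\begin{equation}\label{eq:spectral}
\lambda_i(M)\geq \lambda_i(S^n)\qquad\text{for every } i,
\end{equation}
where $0=\lambda_1<\lambda_2\leq\cdots$ are the eigenvalues of the Laplacian.

E.~Milman \cite{milman} conjectured that a contraction exists when $M$ is diffeomorphic to $S^n$ and $\mathrm{Ric}_g\geq (n-1)g$. He also proposed Gaussian versions for weighted manifolds. Dudarov and Mikulincer \cite{DM} and Aryan \cite{aryan} disproved the Gaussian versions. The spherical conjecture is true for $n=2$, by work of Aryan, Han and Zhu \cite{AHZ}, and false for $n\geq3$ \cite{aryan,LWX}. So a bound on the Ricci curvature is not enough, and one is led to the stronger hypothesis:
\begin{center}
\emph{Is every closed manifold with $\sec\geq1$ a contraction of the unit sphere of its dimension?}
\end{center}
For metrics on the sphere, this was asked by Aryan \cite[Section 1.5]{aryan}.

There are good reasons to expect a positive answer. Sectional curvature, unlike Ricci curvature, controls distances, through the comparison theorems of Rauch and Toponogov. The answer is positive for two-spheres, and in every dimension for strictly convex hypersurfaces of the round sphere \cite{AHZ}. It is trivially positive for spherical space forms. We show that it is nevertheless negative, and that it fails for the most symmetric remaining examples.

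Let $\FF$ be $\CC$ or $\HH$, and put $d=\dim_\RR\FF$. We give the projective space $\FP$ the metric for which the Hopf map $S^{dm+d-1}\to\FP$ is a Riemannian submersion. It has dimension $n=dm$ and satisfies $1\leq\sec\leq4$.

\begin{theorem}\label{thm:main}
For all sufficiently large $m$, there is no contraction from $S^{2m}$ to $\CC\mathrm{P}^m$, and there is no contraction from $S^{4m}$ to $\HH\mathrm{P}^m$.

More precisely, for every $K\geq0$ there is $m_0$ with the following property. If $m\geq m_0$ and $N\leq dm+d-2$, then no transport map from $S^N$ to $\FP$ is $(1+K/m)$-Lipschitz.
\end{theorem}

The range of $N$ is sharp, since the Hopf map is a contraction. Thus, for large $m$, the least dimension of a unit sphere that contracts onto $\CC\mathrm{P}^m$ is $2m+1$, and for $\HH\mathrm{P}^m$ it is $4m+3$.

The targets in Theorem \ref{thm:main} are simply connected, symmetric, Einstein and weakly quarter-pinched. They satisfy all the classical comparison theorems listed above. They are also images of $S^n$ under surjective $1$-Lipschitz maps: restrict the Hopf map to the unit sphere of $\RR\times\FF^m$. In the counterexamples of \cite{DM,aryan,LWX} the eigenvalue comparison fails, and this alone rules out a contraction. Here it does not fail.

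\begin{theorem}\label{thm:spectrum}
For every $m\geq1$ and $i\geq2$ we have $\lambda_i(\FP)>\lambda_i(S^{dm})$.
\end{theorem}

Theorem \ref{thm:spectrum} is an elementary count. Together with Theorem \ref{thm:main}, it shows that the existence of a contraction is strictly stronger than \eqref{eq:spectral}, even among manifolds with $\sec\geq1$.

Let us state what is not proved. Theorem \ref{thm:main} does not decide Aryan's question for manifolds diffeomorphic to the sphere. It does show that a positive answer there must use the topology of $M$, and cannot follow from the curvature bound alone. We also do not compute $m_0$, and we do not exclude Lipschitz constants that exceed $1$ by a fixed amount.

\subsection{Ideas of the proof}\label{sec:ideas}

We describe the case of a contraction $T:S^{2m}\to\CC\mathrm{P}^m$. Lift $T$ through the Hopf map and extend the lift homogeneously. This gives a map $Z:\RR^{2m+1}\to\CC^{m+1}$, which we evaluate at a standard Gaussian vector. Since $T$ preserves measure, the modulus of each complex coordinate of $Z$ is almost distributed as the length of a standard Gaussian vector in $\RR^2$.

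The first observation is that $Z$ almost attains equality in the Gaussian Poincar\'e inequality, in every direction that is complex orthogonal to its mean. Hence $m$ of its $m+1$ complex coordinates are almost linear. In suitable coordinates,
\[
Z(t,x)=\big(W(t,x),\,x+e(t,x)\big),\qquad t\in\RR,\ x\in\CC^m,
\]
where the error $e$ is small in each fixed direction. Only one real variable $t$ is left for the last complex coordinate $W$.

Suppose that $W=f(t)$ depends on $t$ alone. Then $|f(t)|<r$ must have probability of order $r^2$. So the Lipschitz curve $f$ comes arbitrarily close to the origin. It cannot pass through the origin, because the probability would then be at least of order $r$. It must therefore approach the origin as $t$ tends to one of the two ends of the line. On Gaussian space this causes no difficulty: the monotone map from the Gaussian law to the law of the length is such a curve. On the sphere it is impossible. The parallels of $S^{2m}$ shrink as $|t|$ grows, and a small parallel cannot cover a large part of $\CC\mathrm{P}^m$. Quantitatively, we will see that $|f(t)|^2\geq t^2-C$. This is the contradiction.

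The main difficulty is to show that $W$ really depends on $t$ alone. In high dimension a quadratic form in $x$ can behave like a new Gaussian variable, almost independent of any fixed set of coordinates. If $W$ could use such a variable, it would have the missing second degree of freedom. The Poincar\'e inequality does not exclude this, because the total size of $e$ is only bounded, and not small.

To exclude it, we use the Lipschitz condition at two distant points $p=(t,x)$ and $q=(t',y)$. Roughly, it bounds $e(p)\cdot y+e(q)\cdot x$ from below. We choose $p$ and $q$ independently, and then move $q$ a long way in the direction of $-e(p)$. This makes the first term very negative. Because $e(p)$ is spread over many directions, the lower bound does not notice the move. The second term can compensate only if $e$ is an infinitesimal rotation. A rotation shortens no direction, so it leaves no room for $W$ to vary with $x$.

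\subsection{Related work}

The starting point of this work is the paper of Dudarov and Mikulincer \cite{DM}. They construct a weighted plane satisfying $\mathrm{CD}(1/2,\infty)$ which is not a Lipschitz image of the two-dimensional Gaussian. Their argument compares a Jacobian bound with the tails of the two measures, and their metric has negative curvature at some points. We also end by comparing the measures of small sets. Under $\sec\geq1$, however, the direct volume comparison is a true theorem, and the contradiction appears only after the map has been shown to split.

Lin, Wang and Xu \cite{LWX} proved \eqref{eq:spectral} for two-spheres and disproved it under a Ricci bound in dimension three. For general closed manifolds with a Ricci bound, the inequality had been proposed by Colding and Minicozzi \cite{CM}. The contractions of \cite{AHZ} are built from the inverse mean curvature flow. Earlier perturbative results are due to Serres \cite{serres} and to Ge and Serres \cite{GS}.

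In Gromov's language \cite[Chapter $3\frac12$]{gromov}, Theorem \ref{thm:main} says that $S^n$ does not dominate $\FP$ in the Lipschitz order. Shioya \cite{shioya} identified the high-dimensional limits of spheres and complex projective spaces as a Gaussian space and its Hopf quotient; see also \cite{kazukawa}. Our passage to Gaussian space follows that picture. The limit itself cannot detect our obstruction, since $S^{2m}$ and $S^{2m+1}$ have the same limit.

The principle that near equality in the Poincar\'e inequality makes a contraction almost split off a Gaussian factor is due to De Philippis and Figalli \cite{DF}; see also Courtade and Fathi \cite{CF}. Lemma \ref{lem:linear} applies this principle in many directions at once. Lemma \ref{lem:rotation} is reminiscent of the Gaussian Korn inequality studied in \cite{CFkorn}, but here the symmetric gradient is not known to be small, and we use a one-sided bound on it instead. The lift in Lemma \ref{lem:lift} is the standard radial gauge.

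\section{Preliminaries}

For a linear map or a tensor, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. We write $\|\cdot\|_r$ for the $L^r$ norm with respect to the standard Gaussian measure.

\paragraph{Gaussian analysis:}
We use the following facts, which can be found in \cite{bogachev}. Their constants do not depend on the dimension.
\begin{itemize}
\item A function $u$ in the Gaussian Sobolev space $H^1$ has an orthogonal Hermite expansion $u=\sum_{j\geq0}u_j$, and $\EE|\nabla u|^2=\sum_j j\|u_j\|_2^2$. In particular, $\mathrm{Var}(u)\leq\EE|\nabla u|^2$.
\item If $u$ is $C$-Lipschitz, then $\PP(|u-\EE u|>r)\leq2e^{-r^2/2C^2}$. If $u$ is a polynomial of degree at most $j$, with values in a Euclidean space, then $\|u\|_4\leq C_j\|u\|_2$.
\item For a vector field $v$, put $\delta v=x\cdot v-\operatorname{div}v$. Then $\EE[\nabla u\cdot v]=\EE[u\,\delta v]$ and $\EE(\delta v)^2\leq\EE|v|^2+\EE|Dv|^2$.
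\item If $q$ is a standard Gaussian vector and $a$ is fixed, then
\begin{equation}\label{eq:CM}
\EE|u(q+a)|\leq e^{|a|^2/2}\|u\|_2 .
\end{equation}
\end{itemize}
The next lemma says that a bounded random shift, spread over many directions, hardly changes expectations.

\begin{lem}\label{lem:shift}
Let $h$ be a random vector with $|h|\leq R$ and $\EE(h\cdot w)^2\leq\eps|w|^2$ for all $w$. Let $u$ be a square integrable function with values in a Euclidean space, and put $\bar u(a)=\EE u(q+a)$, where $q$ is a standard Gaussian vector. Then
\[
\EE|\bar u(h)-\bar u(0)|^2\leq\eps e^{R^2}\|u\|_2^2 .
\]
\end{lem}
\begin{proof}
By summing over coordinates, we may assume that $u$ is scalar. The Hermite expansion gives symmetric tensors $M_j$ with
\[
\bar u(a)=\sum_{j\geq0}\frac{M_j(a,\dots,a)}{j!},\qquad \sum_{j\geq0}\frac{|M_j|^2}{j!}=\|u\|_2^2 .
\]
For $j\geq1$ we have
\[
\EE M_j(h,\dots,h)^2\leq R^{2j-2}\,\EE|M_j(h,\cdot,\dots,\cdot)|^2\leq\eps R^{2j-2}|M_j|^2 .
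\]
So the $L^2$ norm of $\bar u(h)-\bar u(0)$ is at most $\sqrt\eps\sum_{j\geq1}R^{j-1}|M_j|/j!$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\paragraph{Projective spaces and lifts:}
Scalars act on $\FF^{m+1}$ from the right, and the points of $\FP$ are the lines $z\FF$. We write $z^*w=\sum\bar z_iw_i$ and $z\cdot w=\operatorname{Re}z^*w$. Let $\mathbf i_0=1,\mathbf i_1,\dots,\mathbf i_{d-1}$ be the standard basis of $\FF$. For $1\leq l\leq d-1$, the map $J_lx=x\mathbf i_l$ is orthogonal and skew-symmetric, and
\[
\sum_{l=1}^{d-1}(J_lx\cdot v)^2=|\Ima x^*v|^2 .
\]

Let $T:S^N\to\FP$ be $L$-Lipschitz, with $1\leq L\leq2$. A \emph{lift} of $T$ on an open cone in $\RR^{N+1}\setminus\{0\}$ is a locally Lipschitz, positively $1$-homogeneous map $Z$ into $\FF^{m+1}$, such that $|Z(p)|=|p|$ and $Z(p)$ lies on the line $T(p/|p|)$. Put $z=Z/|p|$. At a point of differentiability we decompose
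\begin{equation}\label{eq:decomp}
D_vZ=Hv+z\,\alpha(v),\qquad Hv=\frac{v\cdot p}{|p|}\,z+\eta(v),
\end{equation}
where $\alpha(v)\in\Ima\FF$ and $\eta(v)$ is orthogonal to $z\FF$. The Hopf map is a Riemannian submersion. Hence $|\eta(v)|$ is at most $L$ times the length of the component of $v$ orthogonal to $p$. It follows that
\begin{equation}\label{eq:H}
|Hv|\leq L|v|,\qquad |D_vZ|^2=|Hv|^2+|\alpha(v)|^2,\qquad\alpha(p)=0 .
\end{equation}
If $Z$ is replaced by another lift $Z\omega$, where $\omega$ takes values in the unit scalars, then $Hv$ is replaced by $(Hv)\omega$.

\begin{lem}\label{lem:lift}
For $N\geq5$, the map $T$ has a lift $Z^\circ$ on the complement of a ray, with $\EE\|DZ^\circ\|^4\leq C$. The constant $C$ is universal.
\end{lem}
\begin{proof}
Fix $o\in S^N$ and let $r$ be the distance from $o$. Suppose first that $T$ is smooth and $3$-Lipschitz. Choose a unit vector $z(o)$ on the line $T(o)$. Define $z$ on $S^N\setminus\{-o\}$ by lifting horizontally the image of each geodesic from $o$.

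Let $\theta(\tau)$ be a curve of unit vectors at $o$, and put $\zeta(s,\tau)=z(\exp_o(s\theta(\tau)))$. Then $\zeta^*\partial_s\zeta=0$, and differentiating this identity in $\tau$ gives
\[
\partial_s(\zeta^*\partial_\tau\zeta)=(\partial_s\zeta)^*\partial_\tau\zeta-(\partial_\tau\zeta)^*\partial_s\zeta .
\]
Only the horizontal part of $\partial_\tau\zeta$ contributes to the right-hand side, which therefore has modulus at most $18|\theta'|\sin s$. Integrating from $0$ to $r$, we see that the vertical part of $dz$ has norm at most $18(1-\cos r)/\sin r=18\tan(r/2)$. Hence $\|dz\|\leq21/\cos(r/2)$.

A general $T$ is a uniform limit of smooth $3$-Lipschitz maps: mollify it in an isometric embedding of the target, and project back. By the Arzel\`a--Ascoli theorem, a subsequence of the corresponding maps $z$ converges locally uniformly, and the limit satisfies the same bound. Put $Z^\circ(p)=|p|z(p/|p|)$. Under $\sigma_N$, the variable $\cos^2(r/2)$ has the law $\mathrm{Beta}(N/2,N/2)$. So the mean of $\cos^{-4}(r/2)$ is bounded uniformly in $N\geq5$.
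\end{proof}

\section{Obstructions to contractions}

In this section we prove Theorem \ref{thm:main}. Fix $\FF$ and $K$. Suppose that, for a sequence of values $m\to\infty$, there are $L$-Lipschitz transport maps
\[
T:S^N\to\FP,\qquad L=1+K/m,\qquad N\leq n+d-2,\qquad n=dm .
\]
Lipschitz maps do not increase Hausdorff dimension, so $N\geq n$. After passing to a subsequence,
\[
k:=N+1-n\in\{1,\dots,d-1\}
\]
does not depend on $m$. We assume that $m$ is large and omit it from the notation. The letters $C,c$ denote positive constants that depend only on $K$. In particular $L^2-1\leq C/n$.

From now on $p$ is a standard Gaussian vector in $\RR^{N+1}$. Recall that $|p|$ and $p/|p|$ are independent. Let $Z^\circ=|p|z^\circ$ be the lift from Lemma \ref{lem:lift}, and let $H^\circ,\alpha^\circ$ be as in \eqref{eq:decomp}. The map $Z^\circ$ belongs to the Gaussian space $H^1$, since almost every line misses the excluded ray.

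We use the assumption that $T$ preserves measure only in the following way. For a unit vector $w\in\FF^{m+1}$, the variable $|(z^\circ)^*w|^2$ has the law $\mathrm{Beta}(d/2,n/2)$ and is independent of $|p|$. Consequently,
\begin{equation}\label{eq:moments}
\EE|(Z^\circ)^*w|^2=\frac{N+1}{m+1}=d+O(1/n),\qquad
\EE|(z^\circ)^*w|^4\leq\frac{C}{n^2},\qquad \EE|(Z^\circ)^*w|^4\leq C .
\end{equation}
Moreover, if $G_d$ is a standard Gaussian vector in $\RR^d$, then
\begin{equation}\label{eq:law}
|(Z^\circ)^*w|\longrightarrow|G_d|\quad\text{in law.}
\end{equation}

\subsection{All but one of the coordinates are almost linear}

\begin{lem}\label{lem:linear}
After an $\FF$-unitary change of coordinates in $\FF^{m+1}=\FF\times\FF^m$, there is an isometric identification $\RR^{N+1}=\RR^k\times\FF^m$ with the following property. Write $p=(t,x)$ and $X(p)=(0,x)\in\FF\times\FF^m$. Then
\[
\EE|Z^\circ-X|^2+\EE|D(Z^\circ-X)|^2\leq C,
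\]
and for every $w\in\FF^m$,
\[
\EE\big((Z^\circ-X)\cdot(0,w)\big)^2\leq Cn^{-1/2}|w|^2 .
\]
\end{lem}
\begin{proof}
Choose coordinates so that $\EE Z^\circ\in\FF\times\{0\}$, and write $Z^\circ=(W^\circ,Y)$. Then $\EE Y=0$. By \eqref{eq:moments}, $|\EE Z^\circ|^2\leq\EE|W^\circ|^2\leq C$. The maps $DW^\circ$ and $\alpha^\circ$ have rank at most $4$, so Lemma \ref{lem:lift} gives $\EE|DW^\circ|^2+\EE|\alpha^\circ|^2\leq C$. Using \eqref{eq:H}, we obtain
\[
\EE|DZ^\circ|^2\leq L^2(N+1)+C\leq N+1+C,\qquad \EE|Z^\circ-\EE Z^\circ|^2\geq N+1-C .
\]
Subtracting, we get $\sum_{j\geq2}(j-1)\|Z^\circ_j\|_2^2\leq C$. So the part of $Y$ of degree at least two is bounded in $H^1$.

Now let $w\in\FF^m$ be a unit vector. By \eqref{eq:decomp} and \eqref{eq:H},
\[
|\nabla(Y\cdot w)|\leq L+\|\alpha^\circ\|\,|(z^\circ)^*(0,w)| .
\]
By Lemma \ref{lem:lift} and \eqref{eq:moments}, the last term has $L^2$ norm at most $Cn^{-1/2}$. The Poincar\'e inequality gives
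\begin{equation}\label{eq:upper}
\EE(Y\cdot w)^2\leq\EE|\nabla(Y\cdot w)|^2\leq1+Cn^{-1/2}.
\end{equation}
The same bound holds for each of the $d$ vectors $w\mathbf i_l$, while
\[
\sum_{l=0}^{d-1}\EE(Y\cdot w\mathbf i_l)^2=\EE|Y^*w|^2=d+O(1/n).
\]
Therefore $\EE(Y\cdot w)^2\geq1-Cn^{-1/2}$, and \eqref{eq:upper} is almost an equality. It follows that the part of $Y\cdot w$ of degree at least two has squared $L^2$ norm at most $Cn^{-1/2}$.

Let $\Lambda p$ be the linear part of $Y$. We have shown that $|\Lambda^\top w|^2=1+O(n^{-1/2})$ for every unit $w$. So all $n$ singular values of $\Lambda$ are $1+O(n^{-1/2})$. Replacing them by $1$, we obtain $\Lambda_0$ with
\[
\Lambda_0\Lambda_0^\top=\mathrm I,\qquad\|\Lambda-\Lambda_0\|\leq Cn^{-1/2},\qquad|\Lambda-\Lambda_0|\leq C .
\]
Choose the identification so that $\Lambda_0(t,x)=x$. Both estimates follow.
\end{proof}

\subsection{Aligning the lift with its linear part}

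We have little control over the form $\alpha^\circ$. We now pass to the lift which is closest to $X$, for which $\alpha$ is explicit up to a small error. Let $P=P(p)$ be the orthogonal projection onto the line $T(p/|p|)$, and define
\[
Z(p)=\frac{|p|\,PX}{\max(|PX|,|p|/2)},\qquad U=\{p:|PX|>|p|/2\}.
\]
Then $Z$ is a lift of $T$ on the open cone $U$. We write
\[
Z=(W,\,x+e),\qquad W\in\FF,\quad e\in\FF^m .
\]

\begin{lem}\label{lem:aligned}
The map $Z$ is $C$-Lipschitz on $\RR^{N+1}$, and $\PP(p\notin U)\leq Ce^{-cn}$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] $\EE|W|^4+\EE|e|^4+\EE|De|^2\leq C$, and $\EE(e\cdot w)^2\leq Cn^{-1/2}|w|^2$ for all $w\in\FF^m$.
\item[\textup{(b)}] $J_lx\cdot e=0$ for $1\leq l\leq d-1$, and $\EE(e\cdot x)^2\leq C$.
\item[\textup{(c)}] For almost every $p$ and all $v=(v_t,v_x)$,
\begin{equation}\label{eq:key}
|D_vZ|^2\leq L^2|v|^2+\frac{8}{|p|^2}\sum_{l=1}^{d-1}(J_lx\cdot v_x)^2+Q_p(v).
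\end{equation}
Here $Q_p$ is a nonnegative quadratic form that depends only on $p/|p|$, and
\begin{equation}\label{eq:Q}
\EE(\tr Q_p)^2+\EE Q_p(p)^2\leq C/n^2 .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating $P=z^\circ(z^\circ)^*$ gives $\|D_vP\|\leq2L|v|/|p|$. Hence $PX$ is $C$-Lipschitz. So is $Z$, because $Z/2$ is the point nearest to $PX$ in the ball of radius $|p|/2$ about the origin.

The function $|X-PX|$ is $C$-Lipschitz. It is at most $|X-Z^\circ|$, so its mean is at most $C$. Outside $U$ it is at least $|x|-|p|/2\geq(|x|-|t|)/2$. Gaussian concentration now gives $\PP(p\notin U)\leq Ce^{-cn}$. Since $|Z-X|\leq2|p|$ and $|D(Z-X)|\leq C\sqrt n$, the complement of $U$ contributes an exponentially small amount to each expectation below.

(a) On $U$, the vector $Z$ is the point nearest to $X$ among those of length $|p|$ on the line $T(p/|p|)$. So $|Z-X|\leq|Z^\circ-X|$ on $U$, and $\EE|Z-X|^2\leq C$. Since $|Z-X|$ is $C$-Lipschitz, its fourth moment is bounded as well.

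On $U$ write $Z=Z^\circ\omega$ with $|\omega|=1$. Then $|\omega-1|\leq2|Z^\circ-X|/|p|$. This ratio is independent of $|p|$, so
\[
\EE\big[|\omega-1|^4\mathbf 1_U\big]\leq4\,\EE\big[|\omega-1|^2\mathbf 1_U\big]\leq C/n .
\]
We have $|(Z-Z^\circ)\cdot(0,w)|\leq|\omega-1|\,|(Z^\circ)^*(0,w)|$ on $U$. The bound on $\EE(e\cdot w)^2$ now follows from \eqref{eq:moments} and Lemma \ref{lem:linear}. Finally, by \eqref{eq:decomp},
\[
D_vZ-D_vX=(H^\circ v-D_vX)\,\omega+(D_vX)(\omega-1)+z\,\alpha(v)\qquad\text{on }U.
\]
As linear maps of $v$, the three terms have Hilbert--Schmidt norms at most $|D(Z^\circ-X)|+|\alpha^\circ|$, $\sqrt n\,|\omega-1|$ and $C$. Each of these is bounded in $L^2$.

(b) The vector $Z$ is a real multiple of $PX$. Hence $X^*Z=|x|^2+x^*e$ is real, which is the first claim. On $U$, the identity $|Z|=|p|$ reads $2e\cdot x=|t|^2-|W|^2-|e|^2$. So the second claim follows from (a).

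(c) On $U$ we have $z^*X=|PX|>|p|/2$. Differentiate the identity $\Ima Z^*X=0$ and insert \eqref{eq:decomp}. Since $\eta(v)^*Z=0$, this gives
\[
|PX|\,\alpha(v)=\Ima(x^*v_x)+b(v),\qquad b(v)=\Ima\big[\eta(v)^*(X-Z)+(Z-X)^*D_vX\big].
\]
Here $|b(v)|\leq3|Z-X||v|$. Also $b(p)=0$, because $\alpha(p)=0$ and $x^*x$ is real. Define $Q_p(v)=8|b(v)|^2/|p|^2$ on $U$, and $Q_p(v)=C|v|^2$ outside $U$. Then \eqref{eq:key} follows from \eqref{eq:H} on $U$, and from the Lipschitz bound outside $U$. On $U$ we have $Q_p(p)=0$. Since $b$ has rank at most $3$, we also have $\tr Q_p\leq C|Z-X|^2/|p|^2$ there. This proves \eqref{eq:Q}.
\end{proof}

\subsection{The error is an infinitesimal rotation}

Let $A=\EE D_xe$, viewed as a real $n\times n$ matrix. Let $A_+$ and $B$ be its symmetric and skew-symmetric parts, and put
\[
\xi=e-Bx .
\]
The next lemma is the main step of the proof.

\begin{lem}\label{lem:rotation}
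As $m\to\infty$, we have $\EE|\xi|^2\to0$.
\end{lem}
\begin{proof}
\emph{Step 1: properties of $\xi$.} By Lemma \ref{lem:aligned}(a), $|A|\leq C$. Integration by parts gives $A^\top w=\EE[(e\cdot w)x]$, so $\|A\|^2\leq Cn^{-1/2}$. Hence $\xi$ is $C$-Lipschitz, $\EE D_x\xi=A_+$, and
\begin{equation}\label{eq:xi}
\EE|\xi|^4+\EE|D\xi|^2\leq C,\qquad\EE(\xi\cdot w)^2\leq Cn^{-1/2}|w|^2 .
\end{equation}
By Lemma \ref{lem:aligned}(b), $J_lx\cdot\xi=-J_lx\cdot Bx$. The quadratic form $J_lx\cdot Bx$ has mean
\[
\tr(J_l^\top B)=\tr(J_l^\top A)=\EE[J_lx\cdot e]=0,
\]
and its variance is at most $2|B|^2$. Therefore
\begin{equation}\label{eq:Jxi}
\EE(J_lx\cdot\xi)^2\leq C .
\end{equation}

\emph{Step 2: an inequality for two points.} Let $q=(t',y)$ be an independent copy of $p$, and let $p_s=(t_s,x_s)=(1-s)p+sq$. Since $J_l$ is skew-symmetric, $J_lx_s\cdot(y-x)=J_lx\cdot y$. Integrate \eqref{eq:key} along the segment from $p$ to $q$. For almost every pair $(p,q)$ we obtain
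\[
|Z(p)-Z(q)|^2\leq L^2|p-q|^2+\frac{32}{n}\sum_l(J_lx\cdot y)^2+\Phi(p,q),
\]
where
\[
\Phi(p,q)=\int_0^1\Big(Q_{p_s}(q-p)+24|q-p|^2\,\mathbf 1_{\{|p_s|^2<n/4\}}\Big)\,ds .
\]
On the other hand, $|Z(p)-Z(q)|^2\geq|x-y|^2+2(e(p)-e(q))\cdot(x-y)$. Combining the two bounds gives
\begin{equation}\label{eq:twopoint}
\begin{split}
-2e(p)\cdot y-2e(q)\cdot x\leq{}&-2e(p)\cdot x-2e(q)\cdot y+|t-t'|^2+(L^2-1)|p-q|^2\\
&+\frac{32}{n}\sum_l(J_lx\cdot y)^2+\Phi(p,q).
\end{split}
\end{equation}

We claim that
\begin{equation}\label{eq:Phi}
\EE\Phi(p,q)^2\leq C/n^2 .
\end{equation}
Fix $s$. We can write $p_s=c_sp'$, where $c_s^2\geq1/2$ and $p'$ is a standard Gaussian vector. So the event $|p_s|^2<n/4$ has exponentially small probability. We can also write $q-p=a_sp'+b_sG$, where $a_s^2+b_s^2=2$ and $G$ is a standard Gaussian vector independent of $p'$. Then $Q_{p_s}(q-p)\leq4Q_{p'}(p')+4Q_{p'}(G)$. Since $\EE Q_{p'}(G)^2\leq3\,\EE(\tr Q_{p'})^2$, the claim follows from \eqref{eq:Q}.

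\emph{Step 3: moving the second point.} Fix $\beta,R\geq1$. In the rest of the proof, $C$ does not depend on $\beta$ and $R$, while $o(1)$ refers to the limit $m\to\infty$ with $\beta$ and $R$ fixed. Let
\[
h(p)=\xi(p)\min\big(1,R/|\xi(p)|\big)
\]
be the projection of $\xi(p)$ onto the ball of radius $R$. We regard $\FF^m$ as a subspace of $\RR^{N+1}$. The map $h$ is Lipschitz, $|Dh|\leq|D\xi|$, and $h$ satisfies the bounds \eqref{eq:xi} and \eqref{eq:Jxi} in place of $\xi$. In particular, Lemma \ref{lem:shift} applies to the shift $-\beta h(p)$, with an error that is $o(1)$.

The law of the pair $(p,q-\beta h(p))$ is absolutely continuous. We may therefore substitute this pair in \eqref{eq:twopoint} and take expectations.

Consider first the right-hand side. The first term has expectation at most $C$, by Lemma \ref{lem:aligned}(b). The second has expectation at most $C+o(1)$, by Lemma \ref{lem:shift} applied to the function $q\mapsto e(q)\cdot y$. The third is not affected by the shift. The fourth has expectation at most $(C/n)(2N+2+\beta^2R^2)$. By \eqref{eq:Jxi}, the fifth has expectation at most $(C/n)(n+\beta^2)$. By \eqref{eq:CM} and \eqref{eq:Phi}, the last has expectation at most $Ce^{\beta^2R^2/2}/n$. In total, the right-hand side contributes at most $C+o(1)$.

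Now consider the left-hand side, and put $M=\EE D_xh$. Since $y$ is centered and independent of $p$,
\[
-\EE\big[e(p)\cdot(y-\beta h)\big]=\beta\,\EE[e\cdot h]=\beta\,\EE[\xi\cdot h]-\beta\tr(BM).
\]
In the last equality we integrated $\EE[Bx\cdot h]$ by parts. For the other term, let $\psi(a)=\EE e(q+a)$ for $a\in\FF^m$. Then $D\psi(a)=\EE D_xe(q+a)$. Lemma \ref{lem:shift}, applied to the matrix-valued function $D_xe$, gives $\EE|D\psi(-\beta h)-A|^2=o(1)$. Integrating by parts in $x$, we find
\[
-\EE\big[e(q-\beta h)\cdot x\big]=-\EE\big[\psi(-\beta h)\cdot x\big]=\beta\,\EE\tr\big(D\psi(-\beta h)\,D_xh\big)=\beta\tr(AM)+o(1).
\]
When we add the two terms, the skew-symmetric part of $A$ cancels. Thus
\begin{equation}\label{eq:tilted}
2\beta\big(\EE[\xi\cdot h]+\tr(A_+M)\big)\leq C+o(1).
\end{equation}

\emph{Step 4: removing the truncation.} Almost everywhere on the set $\{|\xi|\leq R\}$ we have $Dh=D\xi$. By \eqref{eq:xi},
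\[
|M-A_+|\leq2\,\EE\big[|D\xi|\,\mathbf 1_{\{|\xi|>R\}}\big]\leq C/R .
\]
Hence $\tr(A_+M)\geq|A_+|^2-C/R\geq-C/R$. Also
\[
\EE[\xi\cdot h]\geq\EE\big[|\xi|^2\mathbf 1_{\{|\xi|\leq R\}}\big]\geq\EE|\xi|^2-C/R^2 .
\]
Inserting these bounds in \eqref{eq:tilted} gives $\limsup_{m\to\infty}\EE|\xi|^2\leq C/\beta+C/R$. Since $\beta$ and $R$ are arbitrary, the lemma follows.
\end{proof}

\subsection{The last coordinate}

Define $f:\RR^k\to\FF$ by $f(t)=\EE[W\mid t]$. This function is $C$-Lipschitz. We first show that it determines $W$.

\begin{lem}\label{lem:onlyt}
As $m\to\infty$, we have $\EE|W-f(t)|^2\to0$.
\end{lem}
\begin{proof}
Let $u$ be one of the $d$ real coordinates of $W$, with Hermite expansion $\sum_ju_j$. Fix $j\geq1$ and put $v=\nabla_xu_j$. In this proof $\delta$ acts in the variable $x$. The Hessian of $u_j$ is symmetric and $J_l$ is skew-symmetric, so $J_lx\cdot v=\delta(J_l^\top v)$. Thus $v$, $D_xv$, $\delta v$ and $J_lx\cdot v$ are polynomials of degree at most $j$ with $L^2$ norm at most $C_j$, where $C_j$ depends only on $j$ and $K$. Their $L^4$ norms are then bounded in the same way.

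Apply \eqref{eq:key} to the vector $(0,v)$. We have $|D_vZ|^2\geq(\nabla_xu\cdot v)^2+|v|^2+2v\cdot D_ve$. Moreover, $v\cdot D_ve=v\cdot D_v\xi$, because $v\cdot Bv=0$. Hence
\[
(\nabla_xu\cdot v)^2+2v\cdot D_v\xi\leq(L^2-1)|v|^2+\frac8{|p|^2}\sum_l(J_lx\cdot v)^2+|v|^2\tr Q_p .
\]
By \eqref{eq:Q} and the bound $\EE|p|^{-4}\leq C/n^2$, the right-hand side has expectation at most $C_j/n$. Integration by parts gives
\[
\big|\EE[v\cdot D_v\xi]\big|=\big|\EE\big[\xi\cdot((\delta v)v-D_vv)\big]\big|\leq C_j\|\xi\|_2 ,
\]
which tends to zero by Lemma \ref{lem:rotation}. So $\EE(\nabla_xu\cdot v)^2\to0$. By orthogonality of the Hermite components,
\[
\EE|\nabla_xu_j|^2=\EE[\nabla_xu\cdot v]\longrightarrow0 .
\]

The functions $u_j-\EE[u_j\mid t]$ are mutually orthogonal. We estimate the first $j_0$ of them by the Poincar\'e inequality in $x$, and the others using $\sum_jj\|u_j\|_2^2=\EE|\nabla u|^2\leq C$. This gives
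\[
\EE\big(u-\EE[u\mid t]\big)^2\leq\sum_{j\leq j_0}\EE|\nabla_xu_j|^2+\frac{C}{j_0}.
\]
Let $m\to\infty$, and then $j_0\to\infty$.
\end{proof}

The next lemma expresses the shrinking of the parallels that was described in Section \ref{sec:ideas}.

\begin{lem}\label{lem:proper}
There are a constant $C_0$, depending only on $K$, and functions $\eps_m\geq0$ on $\RR^k$ with $\EE\eps_m(t)\to0$, such that for almost every $t$,
\[
|f(t)|^2\geq|t|^2-C_0-\eps_m(t).
\]
\end{lem}
\begin{proof}
We have $\EE[Z\mid t]=(f(t),\EE[\xi\mid t])$. Apply the Poincar\'e inequality in $x$ for fixed $t$, and sum \eqref{eq:key} over an orthonormal basis of $\FF^m$. We obtain
\[
\EE\big[|Z|^2\mid t\big]-|f(t)|^2-\big|\EE[\xi\mid t]\big|^2\leq\EE\big[|D_xZ|^2\mid t\big]\leq nL^2+24+\EE[\tr Q_p\mid t].
\]
Since $|Z|=|p|$ on $U$, the first term on the left is at least $n+|t|^2-\EE[|p|^2\mathbf 1_{U^c}\mid t]$. So the claim holds for any $C_0\geq n(L^2-1)+24$, with
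\[
\eps_m(t)=\EE\big[\,|\xi|^2+\tr Q_p+|p|^2\mathbf 1_{U^c}\mid t\,\big].
\]
Its expectation tends to zero by Lemmas \ref{lem:aligned} and \ref{lem:rotation}.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $f=f_m$ are $C$-Lipschitz on the fixed space $\RR^k$, and they are bounded in $L^2$. Along a subsequence they converge locally uniformly to a $C$-Lipschitz function $f_\infty:\RR^k\to\FF$, and $\eps_m\to0$ almost everywhere. By Lemma \ref{lem:proper} and continuity,
\begin{equation}\label{eq:coercive}
|f_\infty(t)|^2\geq|t|^2-C_0\qquad\text{for all }t\in\RR^k .
\end{equation}
On $U$ we have $|W|=|(Z^\circ)^*(1,0)|$. So \eqref{eq:law} and Lemma \ref{lem:onlyt} show that $|f_\infty(t)|$ has the same law as $|G_d|$. In particular,
\begin{equation}\label{eq:smallball}
0<\PP\big(|f_\infty(t)|\leq r\big)\leq Cr^d\qquad\text{for all }r>0 .
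\end{equation}
The first inequality in \eqref{eq:smallball} gives $\inf|f_\infty|=0$. By \eqref{eq:coercive} the infimum is attained, so $f_\infty(t_0)=0$ for some $t_0\in\RR^k$. Since $f_\infty$ is $C$-Lipschitz, there is $c_0>0$ such that for all small $r$,
\[
\PP\big(|f_\infty(t)|\leq r\big)\geq\PP\big(|t-t_0|\leq r/C\big)\geq c_0r^k .
\]
As $k\leq d-1$, this contradicts the second inequality in \eqref{eq:smallball}. We have proved the second statement of the theorem. The first is the case $K=0$ and $N=dm$.
\end{proof}

\begin{remark}
The failure is stable, and it persists under the strict inequality $\sec>1$. Let $g$ be the metric of $\FP$, take $m\geq m_0$ for $K=2$, and put $g_1=(1+1/m)^{-2}g$. Then $\sec_{g_1}>1$. If $g'$ is close enough to $g_1$ in the $C^\infty$ topology, Moser's construction \cite{moser} gives a $(1+2/m)$-Lipschitz diffeomorphism from $(\FP,g')$ to $(\FP,g)$ that preserves normalized volume. By Theorem \ref{thm:main}, no such $g'$ admits a contraction from $S^n$.
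\end{remark}

\section{Counting eigenvalues}

It remains to check that the spectrum gives no obstruction. Recall that the spherical harmonics of degree $\ell$ on $S^N$ have eigenvalue $\ell(\ell+N-1)$.

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Put $n=dm$. The Hopf map is a Riemannian submersion with totally geodesic fibers. So the eigenfunctions of $\FP$ correspond to the spherical harmonics on $S^{n+d-1}$ that are invariant under the unit scalars. These have even degree $2j$ and eigenvalue $2j(2j+n+d-2)$.

Let $D_j$ be the number of eigenvalues of $\FP$ that are at most $2j(2j+n+d-2)$. After multiplication by powers of $|z|^2$, the corresponding harmonics become linearly independent invariant homogeneous polynomials of degree $2j$ on $\FF^{m+1}$. Every orbit of the unit scalars meets the subspace $\RR\times\FF^m$. Hence these polynomials remain independent when restricted to the unit sphere $S^n$ of that subspace. There they lie in the span of the harmonics of degree at most $2j$. It follows that
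\[
\lambda_{D_j}(S^n)\leq2j(2j+n-1).
\]
Now let $i\geq2$. Then $\lambda_i(\FP)=2j(2j+n+d-2)$ for some $j\geq1$, and $i\leq D_j$. Since $d\geq2$,
\[
\lambda_i(S^n)\leq2j(2j+n-1)<\lambda_i(\FP).\qedhere
\]
\end{proof}

\end{document}
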